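\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Rough isometries, $\CAT(-1)$-spaces and cubes at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By projecting cubes from the boundary of a $\CAT(-1)$-space to a sphere,
we give a short proof of the theorem of Foertsch and Schroeder that a
Gromov hyperbolic space with its critical metric may have to be scaled by
exactly $\frac12$ to become rough isometric to a $\CAT(-1)$-space. We also
derive their Ptolemy inequality from the comparison of medians.
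\end{abstract}

\section{Introduction}

A space which is rough isometric to a $\CAT(-1)$-space is Gromov
hyperbolic, and its asymptotic upper curvature $K_u$ in the sense of
\cite{BF} is at most $-1$. Foertsch and Schroeder \cite{FS} discovered
that the converse fails, even for visual spaces. Their starting point was
a restriction on quadruples at infinity.

\begin{Thm}[{\cite[Theorem 1.1]{FS}}]\label{thm:ptolemy}
Any Bourdon or Hamenst\"adt metric $|\ |$ on the boundary of a
$\CAT(-1)$-space satisfies
$$|y_1y_3||y_2y_4|\le |y_1y_2||y_3y_4|+|y_2y_3||y_4y_1|.$$
Four distinct points give equality precisely when their convex hull is an
isometric copy of an ideal quadrilateral of $\Hy^2$ with diagonals
$y_1y_3$ and $y_2y_4$.
\end{Thm}

The metric of a visual Gromov hyperbolic space $X$ is called
{\em critical} if $K_u(X)=-1$. The main theorem of \cite{FS} says that the
converse can fail by a factor of exactly two.

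\begin{Thm}[{\cite[Theorem 1.5]{FS}}]\label{thm:main}
There is a visual Gromov hyperbolic space $X$, with critical metric $d_0$,
such that $(X,\la\,d_0)$ is rough isometric to a $\CAT(-1)$-space for
$\la=\frac12$, but for no $\la>\frac12$.
\end{Thm}

The purpose of this paper is a simpler proof of Theorem \ref{thm:main}.
In \cite{FS}, $X$ is a hyperbolic cone over the unit ball of $\ell^1$. The
values $\la>\frac12$ are excluded by Theorem \ref{thm:ptolemy} and a
Ramsey type induction. The latter is needed because the Ptolemy inequality
bounds only the product of two diagonals; it finds one cube with a short
diagonal inside a much larger configuration. The case $\la=\frac12$ uses
Assouad's embedding theorem, a stereographic projection, and the results
of Bonk and Schramm \cite{BS} on extending boundary maps to rough
isometries onto convex hulls.

We use none of these tools, and no cone construction. The first
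observation is that {\em every} cube at infinity has a short diagonal.

\begin{Thm}\label{thm:cubes}
Let $Y$ be the boundary of a $\CAT(-1)$-space, with a Bourdon metric. An
$m$-cube in $Y$ whose sides have length at most $b$ has a diagonal of
length at most $C\sqrt m\,b$, where $C$ is a universal constant.
\end{Thm}

To see this we slide the cube along rays to a suitable sphere. It then
lies in a $\CAT(0)$-space, where Enflo's classical argument \cite{E}
applies unchanged.

The second observation is that the example can be written down. The
functions with values in $[-1,1]$ form a convex subset of the Klein model
of hyperbolic space over $L^2[0,1]$, and we let $X$ be this set with all
distances doubled. Then $(X,\frac12 d_0)$ is itself $\CAT(-1)$.

\begin{Rem}
The idea of playing Hamming cubes against a Hilbert sphere comes from
\cite{FS}, where it is traced to Enflo. Theorem \ref{thm:cubes} also
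excludes $\la>\frac12$ for the original example, since the unit ball of
$\ell^1$ contains the cubes $\{0,\frac1m\}^m$. The intermediate result
\cite[Theorem 1.7]{FS} on arbitrary Ptolemy spaces is neither used nor
reproved here.
\end{Rem}

Although Theorem \ref{thm:ptolemy} is no longer needed, we include a short
proof of it. The proof in \cite{FS} follows Bourdon \cite{B2} and compares
local and asymptotic angles at a point chosen by sliding along a diagonal.
Nica and \v Spakula \cite{NS} recovered the inequality, without the
equality case, from comparison quadrilaterals and a Ptolemy type
inequality in $\Hy^2$; see also \cite{MS}. We keep the sliding, but use
neither angle estimates nor the classical Ptolemy inequality. Two
comparisons of medians give, for distinct points, the stronger estimate
\begin{equation}\label{eq:P}
P:=\frac{|y_1y_2||y_3y_4|+|y_2y_3||y_4y_1|}{|y_1y_3||y_2y_4|}
\ \ge\ \cosh\operatorname{dist}(y_1y_3,y_2y_4).
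\end{equation}

Section \ref{sec:prelim} collects definitions and textbook facts. Section
\ref{sec:ptolemy} treats Theorem \ref{thm:ptolemy} and is not used
afterwards. The proof of Theorem \ref{thm:main} consists of Sections
\ref{sec:cubes} and \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{BH} and \cite{BuS}.

\subsection{Gromov hyperbolic spaces}

Put $(x|x')_o=\frac12(|ox|+|ox'|-|xx'|)$. A metric space $X$ is
{\em $\de$-hyperbolic} if all its quadruples satisfy the
{\em $\de$-inequality}
$$(x|x'')_o\ge\min\{(x|x')_o,(x'|x'')_o\}-\de.$$
Points of $\di X$ are represented by sequences with
$(x_i|x_j)_o\to\infty$, and two sequences represent the same point if
$(x_i|x_i')_o\to\infty$. The Gromov product is extended to $X\cup\di X$ as
the infimum of the lower limits along representing sequences. Any one
choice of sequences gives its value up to $2\de$. The space is
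{\em visual} if, for some $o$ and $D$, each $x\in X$ admits a
$z\in\di X$ with $|ox|-(x|z)_o\le D$.

The {\em critical exponent} $s_0$ of the quasi-metric
$\rho=e^{-(.|.)_o}$ on $\di X$ is the supremum of all $s>0$ for which
$\rho^s$ is bi-Lipschitz to a metric. For visual spaces $K_u(X)=-s_0^2$
\cite[Theorem 1.5]{BF}. So, as in \cite{FS}, the metric of $X$ is critical
exactly when $s_0=1$.

A {\em rough isometric embedding} is a map which changes distances by at
most an additive constant. It is a {\em rough isometry} if all points of
the target are within a uniformly bounded distance of its image.

\subsection{$\CAT(-1)$-spaces}

Let $W$ be a $\CAT(-1)$-space, always assumed complete, and let $o\in W$.
Then $W$ is $\CAT(0)$, and it is $\de$-hyperbolic with a universal $\de$.
Distinct points of $W\cup\di W$ are joined by a unique geodesic, and local
geodesics are geodesics. After a shift of parameter, the distance between
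two rays with the same endpoint tends to $0$.

For $y\in\di W$ let $y(t)$ be the point of the ray $oy$ at distance $t$
from $o$. As $(y(s)|y'(t))_o$ is nondecreasing in $s$ and $t$, the limit
$$\rho_o(y,y')=\lim_{t\to\infty}e^{-(\gamma(t)|\gamma'(t))_o}\in[0,1]$$
exists, and is the same for all rays $\gamma,\gamma'$ ending in $y,y'$.
This is the {\em Bourdon metric} \cite{B1}; we never use its triangle
inequality. A {\em Hamenst\"adt metric} on $\di W\setminus\{\omega\}$ is a
constant multiple of
$\rho_o(y,y')/(\rho_o(y,\omega)\rho_o(y',\omega))$.

The quotient $\sinh(\frac12|y(t)y'(t)|)/\sinh t$ tends to $\rho_o(y,y')$.
It is nondecreasing in $t$, being the sine of half the comparison angle at
$o$ of the triangle $o\,y(t)\,y'(t)$. Hence
\begin{equation}\label{eq:radial}
\sinh\left(\tfrac12|y(t)y'(t)|\right)\le\rho_o(y,y')\sinh t .
\end{equation}

\section{The Ptolemy Inequality}\label{sec:ptolemy}

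Let $p$ be the midpoint of a segment $x'x''$ of length $2t$ in the
$\CAT(-1)$-space $W$. For every $x\in W$, triangle comparison gives
\begin{equation}\label{eq:median}
2\cosh t\,\cosh|xp|\le\cosh|xx'|+\cosh|xx''|,
\end{equation}
because the two sides agree in $\Hy^2$. For the equality case we need,
like \cite{FS}, the standard rigidity of triangles
\cite[Proposition I.3.13]{Ba}: if the distance from a vertex to an
interior point of the opposite side equals its comparison distance, then
the solid comparison triangle embeds isometrically into $W$, with vertices
going to the corresponding vertices.

\begin{proof}[Proof of Theorem \ref{thm:ptolemy}]
The inequality is trivial if two points coincide, so let them be distinct.
Choose $p\in y_1y_3$ and $q\in y_2y_4$. Let $x_i=x_i(t)$ be the point
reached at time $t$ on the ray to $y_i$ which starts at $p$ for odd $i$
and at $q$ for even $i$. Indices are taken modulo $4$. The function
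$|ox_i(t)|-t$ is monotone and bounded; call its limit $2\log\mu_i$. Then
$$a_{ij}:=\lim_{t\to\infty}e^{\frac12|x_ix_j|-t}
=\mu_i\mu_j\,\rho_o(y_i,y_j).$$
Factors of the form $\mu_i\mu_j$ cancel in the quotient $P$ of
\eqref{eq:P}, and $a_{13}=a_{24}=1$. Thus $P=a_{12}a_{34}+a_{23}a_{41}$,
for Bourdon and Hamenst\"adt metrics alike.

Moving $p$ towards $y_1$ and $q$ towards $y_2$ by signed distances $s$ and
$s'$ multiplies $a_{12}/a_{34}$ by $e^{s+s'}$ and $a_{41}/a_{23}$ by
$e^{s-s'}$. So we can arrange that $a_{12}=a_{34}=a$ and
$a_{23}=a_{41}=b$. Applying \eqref{eq:median} to $x_1x_3$ and then to
$x_2x_4$, we get
$$4\cosh^2t\,\cosh|pq|\le 2\cosh t\,(\cosh|qx_1|+\cosh|qx_3|)
\le\sum_{i=1}^4\cosh|x_ix_{i+1}|.$$
Divide by $e^{2t}$ and let $t\to\infty$. The result is
$\cosh|pq|\le a^2+b^2=P$. This proves \eqref{eq:P} and the Ptolemy
inequality.

Suppose that $P=1$. Then $p=q$, and we take this point as $o$, so that
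$x_i=y_i(t)$ and $a_{ij}=\rho_o(y_i,y_j)$. By \eqref{eq:median} and
\eqref{eq:radial},
$$2\cosh^2t\le\cosh|x_{i-1}x_i|+\cosh|x_ix_{i+1}|
\le 2+2(a^2+b^2)\sinh^2t=2\cosh^2t,$$
so both estimates are equalities. In $\Hy^2$ draw two lines crossing at
$\bar o$ at the angle $\alpha$ with $\sin\frac\alpha2=a$ and
$\cos\frac\alpha2=b$. Their four points at distance $t$ from $\bar o$ span
a solid quadrilateral $Q_t$. By the second equality its vertices
$\bar x_i$ can be numbered so that $|\bar x_i\bar x_j|=|x_ix_j|$. By the
first equality and rigidity, each of the four solid triangles
$\bar x_{i-1}\bar x_i\bar x_{i+1}$ embeds isometrically into $W$, with
$\bar x_j\mapsto x_j$ and hence $\bar o\mapsto o$.

These triangles overlap in diagonals and in triangles
$\bar o\bar x_i\bar x_{i+1}$, where the embeddings agree by uniqueness of
geodesics. So they define a continuous map $F_t:Q_t\to W$ which is
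isometric near each point other than $\bar o$. A segment avoiding $\bar o$
is mapped to a local geodesic, hence to a geodesic of the same length. By
continuity $F_t$ is isometric. The maps $F_t$ extend one another, again by
uniqueness of geodesics. As $W$ is complete, they yield an isometric
embedding of the ideal quadrilateral $\overline{\bigcup_tQ_t}$. It maps
the diagonals to $y_1y_3$ and $y_2y_4$ and the sides to the lines
$y_iy_{i+1}$, so its image is the convex hull of the four points.

Conversely, let the hull be such a quadrilateral, with diagonals meeting
at $o$ at the angle $\alpha$. Computing with $\rho_o$ gives
$P=\sin^2\frac\alpha2+\cos^2\frac\alpha2=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:cubes}}\label{sec:cubes}

An {\em $m$-cube} is a family of points $x_I$, $I\in\{0,1\}^m$, not
necessarily distinct. A pair $x_I,x_J$ is a {\em side} if $I$ and $J$
differ in exactly one entry, and a {\em diagonal} if they differ in all
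entries. The following lemma is well known. The argument is Enflo's
\cite{E}; for $\CAT(0)$-spaces compare \cite{LP}.

\begin{Lem}\label{lem:enflo}
An $m$-cube in a $\CAT(0)$-space whose sides have length at most $b$ has a
diagonal of length at most $\sqrt m\,b$.
\end{Lem}

\begin{proof}
Given $x_1,\dots,x_4$, let $p$ be the midpoint of $x_1x_3$. Euclidean
comparison gives $2|x_jp|^2\le|x_jx_1|^2+|x_jx_3|^2-\frac12|x_1x_3|^2$ for
$j=2,4$. Since $|x_2x_4|^2\le2|x_2p|^2+2|x_4p|^2$, we obtain
$$|x_1x_3|^2+|x_2x_4|^2\le|x_1x_2|^2+|x_2x_3|^2+|x_3x_4|^2+|x_4x_1|^2.$$
For $m\ge2$, sum this over the quadrilaterals
$x_{I0},x_{J0},x_{J1},x_{I1}$, where $\{I,J\}$ runs through the diagonals
of $\{0,1\}^{m-1}$. On the left we get the squared diagonals of the cube.
On the right we get the squared diagonals of two opposite facets and the
squared sides joining these facets. By induction from the trivial case
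$m=1$, the sum of the squared diagonals is at most the sum of the squared
sides. There are $2^{m-1}$ diagonals and $m2^{m-1}$ sides, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
For $y,y'\in Y$ and $r>0$ we have
\begin{equation}\label{eq:projection}
2\bigl(r+\log\rho_o(y,y')-2\de\bigr)\ \le\ |y(r)y'(r)|\ \le\
e^r\rho_o(y,y').
\end{equation}
The upper bound follows from \eqref{eq:radial}, since
$u\le\sinh u\le\frac12e^u$ for $u\ge0$. For the lower bound, apply the
$\de$-inequality twice along the chain $y(t),y(r),y'(r),y'(t)$ with
$t\ge r$. This gives $(y(t)|y'(t))_o\ge r-\frac12|y(r)y'(r)|-2\de$, and we
let $t\to\infty$.

Let $\ep\le1$ be the length of the shortest diagonal of the given cube
$(y_I)$. We may assume $\ep>0$, and put $r=2\de+1-\log\ep$. By
\eqref{eq:projection}, all diagonals of the cube $(y_I(r))$ have length at
least $2$, and all its sides have length at most
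$e^rb=e^{2\de+1}b/\ep$. Lemma \ref{lem:enflo} now gives
$\ep\le\frac12e^{2\de+1}\sqrt m\,b$.
\end{proof}

\section{An example}\label{sec:example}

We now prove Theorem \ref{thm:main}. Let $B$ be the open unit ball of the
real Hilbert space $L^2[0,1]$, with the metric $d$ given by
$$\cosh d(x,x')=
\frac{1-\langle x,x'\rangle}{\sqrt{(1-\|x\|_2^2)(1-\|x'\|_2^2)}}.$$
This is the Klein model of infinite dimensional hyperbolic space, a
$\CAT(-1)$-space whose geodesics are the straight segments. Define
$$X=\{x\in B:\ -1\le x\le1\ \text{almost everywhere}\},\qquad d_0=2d.$$
Since $X$ is closed and convex in $B$, the space $(X,\frac12d_0)$ is
$\CAT(-1)$. This settles the case $\la=\frac12$ and shows that $(X,d_0)$
is Gromov hyperbolic.

\medskip\noindent{\bf The boundary.}
We take Gromov products in $X$ with respect to $d_0$ and $o=0$, so that
$(x|x')_o=d(o,x)+d(o,x')-d(x,x')$. By the definition of $d$,
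$$1-\langle x,x'\rangle=\frac{\cosh d(x,x')}{\cosh d(o,x)\cosh d(o,x')}.$$
As $\frac12e^u\le\cosh u\le e^u$ for $u\ge0$, it follows that
\begin{equation}\label{eq:klein}
\tfrac12\,e^{-(x|x')_o}\le1-\langle x,x'\rangle\le4\,e^{-(x|x')_o}.
\end{equation}
Hence a sequence represents a boundary point if and only if
$\langle x_i,x_j\rangle\to1$, that is, if and only if it converges in
$L^2$ to a unit vector. Two sequences represent the same point exactly
when their limits agree. A unit vector $z$ with $-1\le z\le1$ takes only
the values $\pm1$, and each such $z$ is the limit of
$(1-\frac1i)z\in X$. Thus $\di X$ is the set $Z$ of all $\pm1$-valued
functions in $L^2[0,1]$, and \eqref{eq:klein} extends to $X\cup Z$. On $Z$
we have $1-\langle z,z'\rangle=\|z-z'\|_1$, so $\rho=e^{-(.|.)_o}$ is
bi-Lipschitz to the $L^1$-metric.

\medskip\noindent{\bf $X$ is visual.}
Given $x\in X$, let $z\in Z$ equal $1$ where $x\ge0$ and $-1$ elsewhere.
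Then $\langle x,z\rangle=\int|x|\ge\int x^2=\langle x,x\rangle$. By
\eqref{eq:klein},
$$\tfrac12\,e^{-(x|z)_o}\le1-\langle x,z\rangle\le1-\langle x,x\rangle
\le4\,e^{-d_0(o,x)},$$
which means $d_0(o,x)-(x|z)_o\le\log8$.

\medskip\noindent{\bf $d_0$ is critical.}
Divide $[0,1]$ into $m$ equal intervals. The functions in $Z$ which are
constant on each interval form an $m$-cube $Z_m$. In the $L^1$-metric its
sides have length $2/m$ and its diagonals have length $2$. If $\rho^s$ is
bi-Lipschitz to a metric, the triangle inequality along $m$ sides gives
$2^s\le c\,m\,(2/m)^s$ with $c$ independent of $m$. This forces $s\le1$.
Since $\rho$ itself is bi-Lipschitz to a metric, $s_0=1$.

\medskip\noindent{\bf No $\la>\frac12$ is possible.}
Let $F$ be a rough isometric embedding of $(X,\la\,d_0)$ into a
$\CAT(-1)$-space $W$. Then $(F(x)|F(x'))_{F(o)}-\la(x|x')_o$ is bounded.
Applying $F$ to representing sequences, we therefore obtain a map
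$f:Z\to\di W$ and a constant $c\ge1$ with
$$\tfrac1c\,\|z-z'\|_1^{\la}\le\rho_{F(o)}(f(z),f(z'))
\le c\,\|z-z'\|_1^{\la}.$$
Theorem \ref{thm:cubes}, applied to the cube $f(Z_m)$, gives
$$\tfrac1c\,2^{\la}\le C\sqrt m\;c\,(2/m)^{\la}$$
for every $m$. Hence $\la\le\frac12$, and Theorem \ref{thm:main} is
proved. \hfill$\Box$

\begin{thebibliography}{BuS}

\bibitem[Ba]{Ba} W. Ballmann, {\em Lectures on spaces of nonpositive
curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem[BF]{BF} M. Bonk, T. Foertsch, {\em Asymptotic upper curvature
bounds in coarse geometry}, Math. Z. 253 (2006), 753--785.

\bibitem[BS]{BS} M. Bonk, O. Schramm, {\em Embeddings of Gromov hyperbolic
spaces}, Geom. Funct. Anal. 10 (2000), 266--306.

\bibitem[B1]{B1} M. Bourdon, {\em Structure conforme au bord et flot
g\'eod\'esique d'un $\CAT(-1)$-espace}, Enseign. Math. 41 (1995), 63--102.

\bibitem[B2]{B2} M. Bourdon, {\em Sur le birapport au bord des
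$\CAT(-1)$-espaces}, Publ. Math. IH\'ES 83 (1996), 95--104.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, {\em Metric spaces of
non-positive curvature}, Springer, 1999.

\bibitem[BuS]{BuS} S. Buyalo, V. Schroeder, {\em Elements of asymptotic
geometry}, EMS Monographs in Mathematics, 2007.

\bibitem[E]{E} P. Enflo, {\em On the nonexistence of uniform
homeomorphisms between $L_p$-spaces}, Ark. Mat. 8 (1969), 103--105.

\bibitem[FS]{FS} T. Foertsch, V. Schroeder, {\em Hyperbolicity,
$\CAT(-1)$-spaces and the Ptolemy inequality}, Math. Ann. 350 (2011),
339--356. Theorem numbers refer to arXiv:math/0605418.

\bibitem[LP]{LP} J.-F. Lafont, S. Prassidis, {\em Roundness properties of
groups}, Geom. Dedicata 117 (2006), 137--160.

\bibitem[MS]{MS} R. Miao, V. Schroeder, {\em Hyperbolic spaces and Ptolemy
M\"obius structures}, arXiv:1210.5133.

\bibitem[NS]{NS} B. Nica, J. \v Spakula, {\em Strong hyperbolicity},
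Groups Geom. Dyn. 10 (2016), 951--964.

\end{thebibliography}

\end{document}
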